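\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\p{\partial}
\def\eps{\varepsilon^*}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\bs{\bar\sigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Super-resolution and H\"older Stability in Imaging High Contrast Targets from Finitely Many Scattering Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconstruction of the shape of a homogeneous inclusion from far-field data at wavelengths that may be much larger than the inclusion. For bounded contrasts this problem is exponentially unstable. We prove that high contrast removes the instability in the full nonlinear problem. For an open dense set of smooth convex planar shapes, finitely many scattering coefficients determine the shape with H\"older stability of any exponent less than one, up to an error which is an arbitrarily high negative power of the contrast. The data are taken either at one frequency over a range of contrasts, or for one material over a band of low frequencies. The analysis rests on the rays that leave the boundary along its normals.
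\end{abstract}

\noindent{\bf Mathematics Subject Classification}: 35R30, 35B30, 35P25, 37C83

\noindent{\bf Keywords}: inverse scattering, super-resolution, scattering coefficients, high contrast, H\"older stability

\section{Introduction}

The purpose of this work is to prove that a high material contrast allows the shape of a target to be resolved far below the diffraction limit. The obstruction is well understood. A small target radiates appreciably into a few multipoles only, since its scattering coefficients decay faster than exponentially with their order \cite{AKLL}. Inverse problems of this kind are exponentially unstable, even among smooth convex shapes \cite{Man,DR,RS}. The usual remedy is to shorten the wavelength, which leads to the increasing stability results of \cite{ST,ABDG,BT,KSZ}.

The experiments in \cite{Arhab} suggest that a high permittivity is another remedy. Ammari, Chow and Zou \cite{ACZ} proposed an explanation. They showed that the shape derivative of the scattering coefficients of a disc has poles at complex resonances, hence peaks at special contrasts, and they illustrated the effect by linearized reconstructions. The linearized problem near a disc is studied further in \cite{ACZ2}. Focusing in a known high contrast medium is analyzed in \cite{AZ}, and injected resonators are used in \cite{AS} to raise the effective index of the background. To our knowledge, no stability estimate for the shape that improves with the contrast has been available for the nonlinear problem.

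We use the model of \cite{ACZ}. An inclusion $D\subset\mathbb R^2$ of contrast $\eps>0$ is illuminated by an incident field $v$ of wave number $k$, and the total field satisfies
\begin{equation}\label{model}
\big(\Delta+k^2(1+\eps\chi_D)\big)u=0,\qquad u-v\ \text{outgoing}.
\end{equation}
The scattering coefficients $W_{nm}(D,\eps,k)$ are, up to constant factors, the Fourier coefficients of the far-field pattern. We consider two experiments, in which the contrast is known and at most $E$, and the wavelength is at least $2\pi$. In the first, as in the computations of \cite{ACZ}, the wave number is fixed and the contrast varies. In the second the material is fixed and the wave number varies. The discrepancies between the data of two inclusions are
\begin{align}
\eta_1&=\max_{|m|,|n|\le M}\int_0^E\big|W_{nm}(D_1,\eps,1)-W_{nm}(D_2,\eps,1)\big|\,\frac{d\eps}{(1+\eps)^2},\label{eta1}\\
\eta_2&=\max_{|m|,|n|\le M}\int_0^1\big|W_{nm}(D_1,E,k)-W_{nm}(D_2,E,k)\big|\,dk.\label{eta2}
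\end{align}
These are absolute errors in weak norms, so no resonance has to be located.

Our main result, Theorem \ref{main}, bounds the Hausdorff distance between a generic smooth convex shape $D_1$ and any smooth convex competitor $D_2$. For all $\alpha<1$ and $s>0$, under an a priori bound on finitely many derivatives of the boundaries,
\[
d_H(D_1,D_2)\le C\eta_1^{\alpha}+CE^{-s},\qquad d_H(D_1,D_2)\le CE^{M+1}\eta_2^{\alpha}+CE^{-s}.
\]
The order $M$ and the constant $C$ do not depend on $E$. Thus a fixed number of multipoles yields any prescribed resolution, with a contrast and a signal-to-noise ratio that are polynomial in that resolution. We also show that no H\"older estimate holds for the first experiment if $E$ stays bounded, and that both estimates fail in every neighborhood of a disc.

The mechanism differs from the resonances of the disc. A slowly varying incident field launches, from the whole boundary at once, a wave of short wavelength along the inward normals. This wave meets the opposite side obliquely and is scattered back by the fine details of the boundary. The length of its path, which is read from the oscillations of the data, tells where these details are. There are two difficulties. Finitely many multipoles cannot localize a source, so many multiply reflected rays contribute to the same path length. We remove them by a Hermite interpolation which depends on that length. Moreover, the ends of a double normal need not be met obliquely by any ray, and they require a separate argument. The splitting of layer potentials into a local part and a billiard part is classical; see \cite{HZ}. The passage from a linear to a nonlinear estimate by interpolation follows the scheme of Stefanov and Uhlmann \cite{SU}.

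The paper is organized as follows. Section \ref{s2} recalls the scattering coefficients and defines the generic shapes. Section \ref{s3} describes the field for large contrasts. Section \ref{s4} contains the sensitivity analysis and the linear stability estimate. The nonlinear estimates and their limitations are established in section \ref{s5}.

\section{The scattering coefficients and a class of generic shapes}\label{s2}

\subsection{A fundamental identity and the reduction to the boundary}

For $k\neq0$ in the closed first quadrant, let $G_k(x)=\frac i4H_0^{(1)}(k|x|)$ and $\K_Df=G_k*(\chi_Df)$. With $\tau=k^2\eps$, problem \eqref{model} reads $u=v+\tau\K_Du$. We introduce the symmetric bilinear form
\[
W^D(v,v')=\tau\int_Du\,v'\,dx .
\]
For $v_m=J_m(k|x|)e^{im\theta_x}$ we have $W_{nm}=(-1)^nW^D(v_m,v_{-n})$; see \cite[Section 2]{ACZ}. We regard $\tau$ as an independent complex parameter. We also allow the static case $k=0$, in which $G_0(x)=-\frac1{2\pi}\log(|x|/R_0)$ for a fixed large $R_0$, and $v_m=|x|^{|m|}e^{im\theta_x}$. The total field of $v_m$ is denoted by $u_m$.

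\begin{Lemma}\label{basic}
Let $\im\tau>0$. Then $\|(1-\tau\K_D)^{-1}\|_{L^2(D)\to L^2(D)}\le|\tau|/\im\tau$. If $u^1,u^2$ are the total fields of $v^1,v^2$ for the inclusions $D_1,D_2$ respectively, then
\begin{equation}\label{identity}
W^{D_2}(v^1,v^2)-W^{D_1}(v^1,v^2)=\tau\int(\chi_{D_2}-\chi_{D_1})\,u^1u^2\,dx .
\end{equation}
\end{Lemma}
\begin{proof}
We have $\im\langle\K_Du,u\rangle\ge0$. The bound follows by pairing $(\tau^{-1}-\K_D)u=\tau^{-1}v$ with $u$ and taking imaginary parts. For \eqref{identity}, insert $v^j=u^j-\tau\K_{D_j}u^j$ in $\tau\int_{D_2}u^2v^1-\tau\int_{D_1}u^1v^2$.
\end{proof}

Until the end of section \ref{s4} we take $k\in\{0,1\}$ and put $\omega^2=k^2+\tau$. The domain $D$ is smooth and convex, and $\|\cdot\|$ is the norm of $L^2(\p D)$. Let $\N$ be the exterior Dirichlet-to-Neumann map for outgoing solutions. For $k=0$, outgoing means $cG_0+o(1)$ at infinity, and $R_0$ is larger than the diameter of $D$. It is classical \cite{Tay} that $\N$ is a pseudodifferential operator with symbol $-|\xi|$ modulo order zero, depending smoothly on $D$. It is symmetric, and $\im\langle\N g,g\rangle\ge0$. The field $u_m$ solves
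\begin{equation}\label{bvp}
(\Delta+\omega^2)u=0\ \text{ in }D,\qquad(\p_\nu-\N)u=f\ \text{ on }\p D,
\end{equation}
with $f=f_m:=(\p_\nu-\N)v_m$.

\begin{Lemma}\label{dense}
The span of the $f_m$ is dense in $C^\infty(\p D)$. If $\re\omega\ge\im\omega\ge1$, then \eqref{bvp} has a unique solution $u[f]$, and $\|u[f]\|_{L^4(\p D)}\le C|\omega|\,\|f\|$.
\end{Lemma}
\begin{proof}
Let a distribution $g$ annihilate all the $f_m$, and let $w$ be the outgoing solution with boundary value $g$. Then $\int_{\p D}(w\,\p_\nu v_m-v_m\p_\nu w)=0$ for all $m$. Green's formula and the multipole expansion of $G_k$ give $w=0$ near infinity. Hence $w=0$ and $g=0$.

The imaginary part of Green's identity for \eqref{bvp} gives $|\omega|\,\|u\|^2_{L^2(D)}\le C\|f\|\,\|u\|_{H^1(D)}$. The real part and G\aa rding's inequality then give $\|u\|_{H^1(D)}\le C|\omega|\,\|f\|$. We conclude by the Fredholm alternative and the trace theorem.
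\end{proof}

\subsection{Normal rays and generic shapes}

An \emph{oval} is a bounded domain with smooth boundary of positive curvature. We identify it with its support function $p(\theta)$, a smooth function with $p+p''>0$, and we use the $C^\infty$ topology. Then $d_H(D_1,D_2)=\|p_1-p_2\|_\infty$.

On the boundary, $x$ and $y$ denote arclength, and $\Phi(x,y)$ is the length of the chord between two points. We have $\Phi_{xy}\ne0$ for $x\neq y$. Critical points of $\Phi$ are called \emph{double normals}. The billiard map $\beta$ is defined for $|\sigma|<1$ by
\[
\beta(y,\sigma)=(x,\sigma')\iff\Phi_y(x,y)=-\sigma,\quad\Phi_x(x,y)=\sigma'.
\]
The \emph{normal ray} from $y$ is the sequence $(X_j(y),\Sigma_j(y))=\beta^j(y,0)$. The total length $L_j(y)$ of its first $j$ chords satisfies
\begin{equation}\label{Lprime}
L_j'=\Sigma_jX_j'.
\end{equation}

Let $d(\sigma)$ be the shortest length, and $\sigma^+(\sigma)$ the largest value of $|\Phi_x|$, among the chords with $|\Phi_y|\le\sigma$. Put $\sigma_0=0$ and $\sigma_{j+1}=\sigma^+(\sigma_j)$. A chord leaving at a small angle $\gamma$ to the boundary has length comparable to $\gamma$ and arrives at an angle $\gamma+O(\gamma^2)$. Hence $(1-\sigma_j^2)^{-1/2}\le1+Cj$ and $\sum d(\sigma_j)=\infty$; this is the argument of Halpern \cite{Hal}. Let $N(D)$ be the least $N$ such that $d(\sigma_0)+\dots+d(\sigma_{N-1})>\operatorname{diam}D$.

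A smooth map $\Gamma$ has \emph{finite multiplicity} at a point $z_0$ if the components of $\Gamma-\Gamma(z_0)$ generate an ideal of finite codimension in the ring of smooth germs at $z_0$.

\begin{Definition}
The class $\G$ consists of the ovals with the following properties.
\begin{enumerate}
\item[\rm(G1)] Every double normal is a nondegenerate critical point of $\Phi$.
\item[\rm(G2)] $\Phi_{yy}(x,y)\neq0$ whenever $(x,y)$ is a double normal or $y$ is a farthest point from $x$.
\item[\rm(G3)] For $0\le i,j\le N(D)$ with $(i,j)\neq(0,0)$, the map
$\Gamma_{ij}(y,y')=\big(X_i(y)-X_j(y'),\,L_i(y)+L_j(y')\big)$
has finite multiplicity wherever its first component vanishes.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{generic}
The class $\G$ is open and dense in the set of ovals.
\end{Lemma}
\begin{proof}
The integer $N(D)$ is upper semicontinuous. Each condition is imposed on a compact set which depends upper semicontinuously on $D$, and at each point it is an open condition on a finite jet. So $\G$ is open.

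At a double normal of length $t$ with radii of curvature $R_1,R_2$, the Hessian determinant of $\Phi$ is $(t-R_1-R_2)/(tR_1R_2)$. The width $p(\theta)+p(\theta+\pi)$ has second derivative $R_1+R_2-t$ there. Thus (G1) says that the width is a Morse function, and analytic ovals with (G1) are dense. For such an oval, (G2) can fail only if $\p D$ contains the center of curvature of a vertex or of an end of a double normal. These centers are finite in number and do not move when $p$ is replaced by $p+c$. So (G1) and (G2) hold for all but finitely many $c\ge0$.

It remains to check (G3) for an analytic oval of nonconstant width. If it fails, then $\Gamma_{ij}$ is constant along a nonconstant complex curve $(y(z),y'(z))$, with $X_i(y)=X_j(y')$. The maps $X_i$ are analytic and of degree one, hence nowhere locally constant. So $y(z)$ and $X_i(y(z))$ are nonconstant, and \eqref{Lprime} gives $\Sigma_i(y)=-\Sigma_j(y')$. By time reversal, $\beta^{i+j}(y,0)=(y',0)$ along the curve. Therefore $\Sigma_{i+j}\equiv0$, and $L_{i+j}$ is constant. Evaluating $L_{i+j}$ on the double normals of largest and smallest width gives a contradiction.
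\end{proof}

The proof shows, for example, that $\G$ contains every ellipse whose axis ratio is neither $1$ nor $\sqrt2$. The class is invariant under dilations, so it contains arbitrarily small targets.

Let $Y(t,r)$ be the set of points $y$ such that either $|\Sigma_i(y)|\le r$ for some $1\le i\le N$, or $|\Gamma_{ij}(y,y')-(0,t)|\le r$ for some $y'$ and some $i,j\le N$ with $(i,j)\ne(0,0)$.

\begin{Lemma}\label{cover}
Let $D_\lambda$ be a smooth one-parameter family of ovals with $D_0\in\G$, and let $N=N(D_0)$. There is $n_0$ such that, for all $t$ and all small $|\lambda|$ and $r$, the set $Y(t,r)$ of $D_\lambda$ is covered by $n_0$ intervals of length $r^{1/n_0}$.
\end{Lemma}
\begin{proof}
By the Malgrange preparation theorem \cite[Chapter IV]{GG}, the smooth germs on the source of a map of finite multiplicity form a finitely generated module over those on the target. We apply this to $(y,y',\lambda)\mapsto(\Gamma_{ij},\lambda)$. Locally, $y$ then satisfies a monic equation $y^l+\sum_{l'<l}b_{l'}(\Gamma_{ij},\lambda)y^{l'}=0$ with smooth $b_{l'}$. If $|\Gamma_{ij}-(0,t)|\le r$, the polynomial with coefficients $b_{l'}(0,t,\lambda)$ is $O(r)$ at $y$. So $y$ is within $Cr^{1/l}$ of one of its $l$ roots. By compactness, finitely many such neighborhoods suffice.

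For $j=0$, (G3) says that $L_i$ is nowhere flat. By \eqref{Lprime}, $\Sigma_i$ vanishes to finite order at each of its zeros, and the same argument applies to it.
\end{proof}

\section{Asymptotic behavior of the field for large contrasts}\label{s3}

In sections \ref{s3}, \ref{s41} and \ref{s42}, $D$ belongs to a family as in Lemma \ref{cover}, and all estimates are uniform for small $|\lambda|$. We use the standard calculus of pseudodifferential operators and the method of stationary phase \cite{Hor,Ste}.

We first fix some constants, which depend only on $D_0$. Let $T=\operatorname{diam}D_0$. By continuity, choose $0<\bs_0<\dots<\bs_{N+1}<1$ with
\[
\bs_{j+1}>\sigma^+(\bs_j),\qquad T':=d(\bs_0)+\dots+d(\bs_{N-1})>T .
\]
Let $\Theta\in C_c^\infty(-1,1)$ be an even cut-off equal to one near $[-\bs_{N+1},\bs_{N+1}]$, and let $\chi$ be an even cut-off equal to one near $0$. The support of $\chi$ and a number $\kappa>0$ are taken small in terms of these choices. Next choose $c_1\ge c_2>0$ so small that:
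\begin{itemize}
\item $T'\ge T+4c_1$, $d(\bs_N)\ge4c_1$, and $\chi(x-y)=1$ whenever $\Phi(x,y)\le4c_1$;
\item an inscribed polygonal line with two or more sides, all of length at least $4c_1$, is longer by at least $4c_2$ than the distance between its ends.
\end{itemize}
For a large parameter $\mu$, let
\[
R_\mu=\{|\re\omega-\mu|\le\kappa\mu,\ 0\le\im\omega\le A\log\mu\},
\]
and let $I_\mu$ be the top side of this rectangle. Exponents denoted by $C_0$ depend only on $N$, and $A$ is fixed so that $Ac_1$ is large compared with them.

\subsection{Expansion in reflected waves}

All symbols are holomorphic in $\omega\in R_\mu$, and their bounds are required to persist after any number of applications of $\mu\p_\omega$. A function is \emph{negligible} if it is $O(\mu^{-\infty})$ with all its derivatives along $\p D$.

Let $\Psi^m$ be the class of families of pseudodifferential operators on $\p D$ with symbols bounded in $S^m_{1,0}$. Let $\Psi_*\subset\Psi^0$ consist of those whose symbol $b$ has $\mu\p_\xi b$ bounded in $S^0_{1,0}$. By the composition formula, $\Psi_*$ is an algebra in which symbols multiply modulo $\mu^{-1}\Psi^0$. It contains the semiclassical operators, whose symbols are Schwartz functions of $\xi/\mu$. It also contains their products with $\mu^{-1}\N$.

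An \emph{amplitude} is a symbol $a(x,y,\omega)$, bounded with all its derivatives, which vanishes for $\Phi\le4c_1$. It defines the chord operator
\[
C_a\phi(x)=\omega^{1/2}\int e^{i\omega\Phi(x,y)}a(x,y,\omega)\phi(y)\,dy .
\]
Since $\Phi_{xy}\neq0$, this operator is uniformly bounded on $L^2$ for real $\omega$ \cite[Chapter IX]{Ste}. Its output has frequencies $|\xi|\le2\mu$, up to a negligible term.

We look for $u[f]$ as a single-layer potential $S\phi$ with kernel $G_\omega$. The interior normal derivative of $S\phi$ is $(\frac12+K')\phi$. We split the kernels of $S$ and $K'$ by means of $\chi(x-y)$. By the asymptotics of Hankel functions, the far parts of $\omega S$ and $K'$ are $C_a$ and $C_{a'}$, where, modulo $O(\mu^{-1})$,
\[
a=(1-\chi)a_0,\qquad a'=i\sqrt{1-\Phi_x^2}\;a,\qquad a_0=e^{i\pi/4}(8\pi\Phi)^{-1/2}.
\]
Near the diagonal, $\zeta=\operatorname{sgn}(x-y)\Phi$ is smooth, $\zeta=(x-y)(1+O(|x-y|^2))$, and
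\[
G_\omega(\zeta)=\frac1{2\pi}\int e^{i\zeta\eta}\,\frac{i}{2\sqrt{\omega^2-\eta^2}}\,d\eta .
\]
The kernel of $K'$ is a smooth multiple of $\zeta\p_\zeta G_\omega$. Let $S^\flat$ and $K^\flat$ be the near parts with the factor $\Theta(\eta/\mu)$ inserted in this integral. Then $\omega S^\flat$ and $\mu K^\flat$ are semiclassical operators. For $\omega\in I_\mu$, integration by parts in $y$ shows that inserting $\Theta$ has a negligible effect on functions with frequencies $|\xi|\le\bs_{N+1}\mu$.

The operator $\frac12+K^\flat-\N S^\flat$ belongs to $\Psi_*$. Modulo $\mu^{-1}\Psi^0$ its symbol is
\begin{equation}\label{symbol}
\frac12\Big(1+\frac{i|\xi|\,\Theta(\xi/\mu)}{\sqrt{\omega^2-\xi^2}}\Big),
\end{equation}
whose real part is at least $1/4$. A finite Neumann series gives a right inverse $Q\in\Psi_*$ modulo $\mu^{-AT'}\Psi^0$. For smooth $f$ we have $Qf=2f+O(\mu^{-1})$ in $C^\infty$.

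Let $\Theta_1\in C_c^\infty$ be even and equal to one near $[-2,2]$, and write $D_x=-i\p_x$. Starting from a density $\phi_0=\phi$, we define
\begin{gather*}
\phi_{j+1}=-Q\big(C_{a'}-\omega^{-1}\N\,\Theta_1(D_x/\mu)C_a\big)\phi_j,\\
U_0\phi=\omega S^\flat\phi,\qquad U_{j+1}\phi=C_a\phi_j+\omega S^\flat\phi_{j+1},\qquad U=U_0+\dots+U_N .
\end{gather*}
For $j\geq1$, $U_j$ is a finite sum of products $P_jC_{b_j}\cdots P_1C_{b_1}$ with $P_l\in\Psi_*$. For real $\omega$, each $U_j$ is bounded on $L^2$ and has norm $O(\mu^{1/2})$ from $L^2$ to $L^\infty$.

\begin{Lemma}\label{expansion}
For $f$ in a bounded subset of $C^\infty$ and $\omega\in I_\mu$,
$\|\omega u[f]-UQf\|_{L^4(\p D)}\le C\mu^{C_0-AT'}$.
\end{Lemma}
\begin{proof}
Let $\phi_0=Qf$. We claim that, up to a negligible term, $\phi_j$ has frequencies below $\bs_j(1-2\kappa)\mu$. This is clear for $j=0$. If it holds for $j$, integration by parts in $y$ allows us to cut off the amplitudes acting on $\phi_j$ to $|\Phi_y|\le\bs_j$. On this set $|\Phi_x|\le\sigma^+(\bs_j)<\bs_{j+1}$. Operators in $\Psi^0$ enlarge the range of frequencies by an arbitrarily small multiple of $\mu$ only, so the claim follows.

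On the same set, $|e^{i\omega\Phi}|\le\mu^{-Ad(\bs_j)}$. Hence $\|\phi_N\|\le C\mu^{C_0-AT'}$. By the claim and the definition of the $\phi_j$, the potential $S(\phi_0+\dots+\phi_N)$ satisfies \eqref{bvp} with an error $O(\mu^{C_0-AT'})$ in $L^2(\p D)$. Its trace is $\omega^{-1}(U\phi_0+C_a\phi_N)$ up to a negligible term. It remains to apply Lemma \ref{dense}.
\end{proof}

To return to real $\omega$, fix $\rho\in C_c^\infty(1-\kappa,1+\kappa)$ equal to one on $[1-\kappa/2,1+\kappa/2]$, and put
\[
\check B(t)=\int_{\mathbb R}\rho(\omega/\mu)B(\omega)e^{-i\omega t}\,d\omega .
\]
Replace $\rho$ by an almost analytic extension and apply Stokes' formula in $R_\mu$. For $B$ holomorphic there and $0\le t\le T'$, we obtain
\begin{equation}\label{shift}
|\check B(t)|\le C\mu^{1+At}\sup_{I_\mu}|B|+O(\mu^{-\infty})\sup_{R_\mu}|B| .
\end{equation}

\begin{Lemma}\label{first}
For real $\omega$ and smooth $\phi$, up to negligible terms,
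\begin{align*}
U_0\phi&=\tfrac i2\phi+\mu^{-1}(e_0\phi+e_1\phi')+O(\mu^{-2}),\\
U_1\phi&=C_{a_1}\phi+HC_{a_2}\phi+\mu^{-1}\textstyle\sum_lP_lC_{b_l}\phi .
\end{align*}
Here $e_0,e_1$ are bounded symbols, $H=-i\operatorname{sgn}D_x$ is the Hilbert transform, and the sum is finite with $P_l\in\Psi^0$. The amplitude $a_2$ is $\Phi_x$ times an amplitude, and near the set $\Phi_y=0$,
\[
a_1=2(1-\Phi_x^2)\,a_0,\qquad a_2=2\Phi_x\sqrt{1-\Phi_x^2}\;a_0 .
\]
\end{Lemma}
\begin{proof}
The first formula is the Taylor expansion of the symbol of $\omega S^\flat$ at $\xi=0$. Modulo $\mu^{-1}\Psi^0$, the operators of $\Psi_*$ in $U_1-C_a$ are Fourier multipliers $m_1(D_x/\mu)+Hm_2(D_x/\mu)$, with $m_1,m_2\in C_c^\infty$ and $m_2$ odd. Applying $m_l(D_x/\mu)$ to a chord operator multiplies its amplitude by $m_l(\omega\Phi_x/\mu)$, modulo $\mu^{-1}$ times an amplitude. Put $\sigma=\xi/\omega$ and $c=\sqrt{1-\sigma^2}$. Where $\Theta=1$, \eqref{symbol} shows that the total factor multiplying $a_0$ is
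\[
1-\frac{i\,(ic+|\sigma|)}{c+i|\sigma|}=2c^2-2ic|\sigma| .\qedhere
\]
\end{proof}

\subsection{Localization along the normal rays}

The operators in $\Psi_*$ are not local, because a wave arriving normally radiates into the exterior and illuminates the whole boundary again. We now show that this effect is small.

Let $r=\mu^{-\delta}$ with $0<\delta\le1/4$. For $P\in\Psi_*$, let $P^r$ be obtained by multiplying the kernel of $P$ by $\chi((x-x')/r)$. The definition of $\Psi_*$ shows that the derivatives of order $l$ of the kernel of $P-P^r$ are $O(\mu^{-1}r^{-2-l})$. In particular,
\begin{equation}\label{far}
\|P-P^r\|_{H^{-1}\to L^\infty}\le C\mu^{-1}r^{-3}.
\end{equation}
We define $U_j^r$ and $U^r$ by replacing each factor $P\in\Psi_*$ with $P^r$. Since $U_0$ is semiclassical, $U_0-U_0^r$ has a negligible kernel.

A density $\phi$ is \emph{regular at scale $r$} if $|\p_y^i(\mu\p_\omega)^l\phi|\le C_{il}r^{-i}$ for all $i,l$. For real $\omega$, a \emph{packet} of width $\varrho$ at $(x_*,\sigma,t)$ is a function $e^{i\omega(t+\sigma(x-x_*))}w(x,\omega)$ such that $w$ is supported in $|x-x_*|\le\varrho$ and
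\[
|\p_x^i\p_\omega^lw|\le C_{il}\,\mu^{C}(\mu\varrho)^i\varrho^{\,l},
\]
with $C$ independent of $i$ and $l$.

\begin{Lemma}\label{packets}
Let $\omega$ be real, $j\le N$, and let $\phi$ be regular at scale $r$.
\begin{enumerate}
\item[\rm(a)] If $\phi$ is supported within $r$ of $y_*$, then $U_j^r\phi$ is, up to a negligible term, a packet of width $r^{3/4}$ at $(X_j(y_*),\Sigma_j(y_*),L_j(y_*))$. If moreover $|\Sigma_i(y_*)|\ge r^{1/2}$ for $1\le i\le N$, then $(U_j-U_j^r)\phi$ is negligible.
\item[\rm(b)] If $\delta=1/(200n_0)$ and $c_0=1/(32n_0)$, then $\|(U_j-U_j^r)\phi\|\le C\mu^{-1-c_0}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The density is a packet of width $r$ at $(y_*,0,0)$. Consider a packet of width $\varrho\ge r$ at $(y_1,\sigma,t)$. Let $(x_1,\sigma')=\beta(y_1,\sigma)$ and $\varrho'=\mu^{\delta/(8N)}\varrho$, and apply $C_b$.

For $|x-x_1|\ge\varrho'/2$ we have $|\Phi_y+\sigma|\ge c\varrho'$ on the support of the integrand. Each integration by parts gains $\varrho/\varrho'$, so the result is negligible there. For $|x-x_1|\le\varrho'$, the function
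\[
\Phi(x,y)-\Phi(x_1,y_1)+\sigma(y-y_1)-\sigma'(x-x_1)
\]
and its gradient are $O(\varrho')$. Differentiating under the integral, and using $\mu\varrho'^2\ge1$, we find a packet of width $\varrho'$ at $(x_1,\sigma',t+\Phi(x_1,y_1))$.

The kernel of $P^r$ is a distribution of bounded order in $x-x'$, supported in $|x-x'|\le r$. After conjugation by the exponential, its $\omega$-derivatives only produce factors $x-x'$ or $\mu^{-1}$. So $P^r$ increases the width of a packet by at most $r$. The first assertion follows by induction.

On a packet of width at most $r^{3/4}$ with $|\sigma|\ge r^{1/2}$, each integration by parts in $P-P^r$ gains $r^{1/4}$. This proves the second assertion.

(b) Decompose $\phi$ by a partition of unity at scale $r_1=\mu^{-1/4}$. By Lemma \ref{cover}, the pieces whose centers satisfy $|\Sigma_i|\le r_1^{1/2}$ for some $i\ge1$ add up to a function of norm $O(\mu^{-1/(16n_0)})$. For the other pieces we apply the proof of (a) with $r_1$. Each function $C_{b_l}P_{l-1}\cdots C_{b_1}\phi$ arising from such a piece is a packet with $|\sigma|\ge r_1^{1/2}$, so its Fourier coefficients are negligible for $|\xi|\le\mu^{1/2}$. For the whole density, the $L^2$ bounds therefore give
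\[
\|C_{b_l}P_{l-1}\cdots C_{b_1}\phi\|_{H^{-1}}\le C\mu^{-1/(16n_0)}.
\]
Now replace the factors $P_l$ by $P_l^r$ one at a time, starting from the left, and use \eqref{far}.
\end{proof}

From now on $\delta=1/(200n_0)$.

\section{Sensitivity analysis of the scattering coefficients}\label{s4}

The shape derivative of $\tau^{-1}W^D(v_m,v_n)$ along a real normal displacement $h$ is
\[
B_{mn}(\omega)=\int_{\p D}h\,u_mu_n\,dx
\]
(compare \cite[Section 3]{ACZ} and \eqref{linearize} below). We measure its size by
\[
\D_\mu(h)=\max_{|m|,|n|\le M}\ \sup_{\omega\in I_\mu}|B_{mn}(\omega)| .
\]
In this section we show that these quantities control $h$.

\subsection{Isolating one chord with finitely many multipoles}\label{s41}

Fix $x_0\in\p D_0$ and a farthest point $y_0$ from it. The chord from $y_0$ to $x_0$ is normal at $y_0$, and its length $t_0$ lies in $[T/2,T]$. We write
\[
[B]=\|\check B\|_{L^2(|t-t_0|\le c_2)}\le C\|B\|_{L^2(|\omega-\mu|\le\kappa\mu)} .
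\]
Let $\phi$ and $\psi$ be smooth and supported in sufficiently small neighborhoods of $y_0$ and $x_0$. For $F(x,y)=\psi(x)\phi(y)$ put
\[
B_1(F)=\int h\,U_0\psi\,U_1\phi\,dx,\qquad B_2(F)=\int h\,U_1\psi\,U_0\phi\,dx .
\]
By Fourier series and linearity, this extends to $F=F_0+\omega^{-1}F_1$ with $F_0,F_1$ smooth and supported near $(x_0,y_0)$.

\begin{Lemma}\label{isolate}
There are $M$, $K_1$ and $e>0$ such that, for all large $\mu$,
\[
[B_1(F)+B_2(F)]\le C\mu^{K_1}\D_\mu(h)+C\mu^{-e}\|h\| .
\]
If $(x_0,y_0)$ is a double normal of $D_0$, one can take $e=7/8$.
\end{Lemma}
\begin{proof}
The constants below depend on finitely many derivatives of $\phi$ and $\psi$, and we allow these densities to be symbols in $\omega$. So it suffices to treat $F=\psi\phi$. Let $B(\phi,\psi)=\int h\,U\phi\,U\psi$, and define $B^r$ in the same way with $U^r$. We divide the interval $|t-t_0|\le c_2$ into $O(r^{-1})$ intervals of length at most $r$. We work on one of them, with center $t_*$.

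\emph{Step 1: interpolation.} Cover $Y=Y(t_*,r^{1/2})$ by $n_0$ intervals of length $r^{1/(2n_0)}$ with distinct centers. Fix $l_0$ with $r^{l_0/(2n_0)}\le\mu^{-20}$. Let $\mathcal T$ be the space of polynomials of degree less than $n_0l_0$ in $z=e^{2\pi iy/|\p D|}$. Let $\Pi$ be the projection onto $\mathcal T$ given by Hermite interpolation of order $l_0$ at the centers. The divided differences of $z^m$ of order $l$ are $O((1+|m|)^l)$ for any nodes on the circle. So $\Pi$ is bounded on $C^{n_0l_0+2}$, uniformly in the nodes.

By Lemma \ref{dense} there are $M$ and a linear map $\mathcal E:\mathcal T\to\operatorname{span}\{f_m:|m|\le M\}$ such that $2\mathcal E$ is as close as we wish to the identity in this norm. Since $Q=2+O(\mu^{-1})$ on smooth functions, $\Pi Q\mathcal E$ is invertible on $\mathcal T$. Put
\[
\phi^\sharp=Q\mathcal E(\Pi Q\mathcal E)^{-1}\Pi\phi .
\]
Then $\phi^\sharp-\phi$ is bounded in $C^\infty$ and vanishes to order $l_0$ at the centers. With a cut-off we can write
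\[
\phi^\sharp=\phi+\tilde\phi+O(\mu^{-20}),
\]
where $\tilde\phi$ is regular at scale $r$ and vanishes within $r$ of $Y$. We define $\psi^\sharp$ and $\tilde\psi$ in the same way.

The densities $\phi^\sharp,\psi^\sharp$ are images under $Q$ of bounded combinations of the $f_m$ with $|m|\le M$. Lemma \ref{expansion} and \eqref{shift} give, for $0\le t\le T+c_1$,
\begin{equation}\label{data}
|\check B(\phi^\sharp,\psi^\sharp)(t)|\le C\mu^{3+AT'}\D_\mu(h)+C\mu^{-10}\|h\| .
\end{equation}
The same bound then holds for $B(\phi+\tilde\phi,\psi+\tilde\psi)$.

\emph{Step 2: the truncated form.} Decompose the densities in $B^r(\phi+\tilde\phi,\psi+\tilde\psi)$ at scale $r$. By Lemma \ref{packets}(a), we obtain polynomially many products of two packets, which come from centers $y,y'$ after $i$ and $j$ chords. Such a product vanishes unless $|X_i(y)-X_j(y')|\le2r^{3/4}$. By integration by parts in $\omega$, its contribution to $\check B^r(t)$ is $O(\mu^{-\infty})\|h\|$ unless $|L_i(y)+L_j(y')-t|\le r^{2/3}$. For $|t-t_*|\le r$, these two conditions force $(i,j)\neq(0,0)$ and $y,y'\in Y$. So all terms containing $\tilde\phi$ or $\tilde\psi$ can be discarded.

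In the remaining terms $y$ is near $y_0$ and $y'$ is near $x_0$. Then $L_1(y)$ is near $t_0$, so $i\ge1$ forces $(i,j)=(1,0)$. If $i=0$, the ray from $y'$ ends near $y_0$, and the choice of $c_2$ forces $j=1$. Only the truncated versions of $B_1(F)$ and $B_2(F)$ are left.

\emph{Step 3: removing the truncation.} By Lemma \ref{packets}(b) and the $L^\infty$ bound for $U$ and $U^r$, the truncation changes $B$, $B_1$ and $B_2$ by $O(\mu^{-1/2-c_0})\|h\|$ for each real $\omega$. This is $O(\mu^{-c_0})\|h\|$ in $L^2(d\omega)$. Summing over the $O(\mu^\delta)$ intervals proves the lemma with $e=c_0/2$.

Suppose now that the chord is a double normal. By Lemma \ref{packets}(a), $U-U^r$ is negligible on $\tilde\phi$ and $\tilde\psi$. By (G2) and stationary phase, $C_b\phi$ is a symbol times $e^{i\omega\ell}$, up to a negligible term. By (G1), the phase $\ell$ has a single, nondegenerate critical point. Van der Corput's lemma gives $\|C_b\phi\|_{H^{-1}}\le C\mu^{-1/2}$. By \eqref{far},
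\[
(U_1-U_1^r)\phi=O(\mu^{-3/2+3\delta}),
\]
and the same holds for $\psi$. The products of these differences with a term of index $0$ contribute $O(\mu^{-1+3\delta})\|h\|$ in $L^2(d\omega)$.

Every other term of $B-B^r$ which is not negligible contains a first chord issued from $\phi$ or $\psi$, together with at least one more chord. On $I_\mu$ it is therefore $O(\mu^{C_0-A(t_0+3c_1)})\|h\|$. By \eqref{shift}, its transform is $O(\mu^{-10})\|h\|$ for $0\le t\le t_0+c_2$. The total error is $O(\mu^{-1+4\delta})\|h\|$, which gives $e=7/8$.
\end{proof}

\subsection{The information carried by one chord}\label{s42}

Here $\omega$ is real, and $L^2(d\omega)$ refers to $|\omega-\mu|\le\kappa\mu$. By (G2), the equation $\Phi_y=0$ defines $y(x)$ near $(x_0,y_0)$. Let $\ell(x)=\Phi(x,y(x))$ and, near $x_0$,
\begin{equation}\label{htilde}
\tilde h=|\Phi_{yy}(x,y(x))|^{-1/2}\Big((1-\ell'^2)\,h-\ell'\sqrt{1-\ell'^2}\;Hh\Big).
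\end{equation}
The function $\tilde h$ is real, and $h\mapsto\tilde h$ is an elliptic operator of order zero.

We insert Lemma \ref{first} in $B_1$, and commute $\psi$ and $\psi'$ with $H$ and the $P_l$. The commutator $[\psi,H]$ is smoothing, and the factor $\Phi_x$ in $a_2$ gains $\mu^{-1}$ by an integration by parts in $x$. We obtain
\begin{equation}\label{B1}
B_1(F)=\frac i2\,\omega^{1/2}\iint\big(h(x)a_1-(Hh)(x)a_2\big)F\,e^{i\omega\Phi}\,dx\,dy+\mathcal R .
\end{equation}
Up to $O(\mu^{-2})\|h\|$, the remainder $\mathcal R$ is a rapidly convergent sum of terms of two types:
\begin{equation}\label{types}
\mu^{-1}\int h\,P\big(C_{bF^\circ}1\big),\qquad\mu^{-1}\int h\,P'(C_b\phi),
\end{equation}
where $P\in\Psi^0$, $P'\in\Psi^{-1}$, and $F^\circ$ is $F$ or $F_x$. In particular $|\mathcal R|\le C\mu^{-1}\|h\|$. The same formula holds for $B_2$ with the roles of $x$ and $y$ exchanged.

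\medskip\noindent\textbf{An oblique chord.} Suppose that $\ell'(x_0)\neq0$. Take $F=g(x)g_1(y)/a_0$, where $g,g_1$ are real cut-offs with small supports, $g=1$ near $x_0$, and $g_1=1$ near $y(\operatorname{supp}g)$. Since $\Phi_x\ne0$ on the support, integration by parts in $x$ gives $B_2(F)=O(\mu^{-1})\|h\|$. Stationary phase in $y$ shows that $B_1(F)$ is a nonzero constant times
\[
V(\omega)=\int\tilde h\,g\,e^{i\omega\ell}\,dx ,
\]
up to $O(\mu^{-1})\|h\|$.

\medskip\noindent\textbf{A double normal.} Now $\ell$ has a nondegenerate critical point near $x_0$. We choose a coordinate $z$, depending smoothly on $\lambda$, in which $\ell=\ell(0)\pm z^2$. Both ends of the chord contribute to the same path lengths, and we must separate them. We call an error \emph{admissible} if it is $O(\mu^{-1})\|h\|$ in $L^2(d\omega)$.

\begin{Lemma}\label{admissible}
Let $b$ be a symbol supported near $z=0$, $P\in\Psi^0$ and $P'\in\Psi^{-1}$. Then $\mu^{-1}\int hP(zbe^{i\omega\ell})$ and $\mu^{-1}\int hP'(be^{i\omega\ell})$ are admissible.
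\end{Lemma}
\begin{proof}
Since $z^2/|\ell'|$ is bounded, Plancherel's theorem gives $\|\int wz\,e^{i\omega\ell}dz\|_{L^2(d\omega)}\le C\|w\|_{L^2}$ for $w$ independent of $\omega$. Apply this after writing $bP^th$ as its value at $\omega=\mu$ plus the integral of its $\omega$-derivative. In the second expression $P'^th$ is bounded in $H^1$, so van der Corput's lemma bounds the integral by $C\mu^{-1/2}\|h\|$ for each $\omega$.
\end{proof}

For $j=0,1$ let $\mathsf g_j(x,y)=z^jg(z)g_1(y)$, with cut-offs as above, and define $F$ by
\[
Fa_0e^{i\omega\Phi}=(i\omega)^{-1}\p_x\big(\mathsf g_je^{i\omega\Phi}\big).
\]
For $j=1$, the leading part $F_0=\Phi_x\mathsf g_1/a_0$ vanishes to second order at the critical point of $\Phi$. By stationary phase and Lemma \ref{admissible}, all the terms \eqref{types} are then admissible. This also holds for $B_2$, because (G2) applies to both ends of the chord.

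In the main term of $B_2$ we integrate by parts in $x$. The derivative does not fall on $h(y)$ or $(Hh)(y)$. What remains is $\mu^{-1}$ times an integral of the same kind with the factor $\mathsf g_j$. It is $O(\mu^{-1})\|h\|$ for $j=0$. It is admissible for $j=1$, since $\mathsf g_1$ vanishes at the critical point.

In the main term of $B_1$ we move $\p_x$ outside the integral in $y$ and apply stationary phase. The terms in which $\p_x$ falls on an amplitude, and the corrections to the stationary phase formula, change the kernel by $\mu^{-1}z^jbe^{i\omega\ell}+O(\mu^{-2})$ with a symbol $b$. Therefore $B_1(F)+B_2(F)$ is a nonzero constant times
\[
V_j(\omega)=(i\omega)^{-1}\int\tilde h\,\p_z\big(z^jg\,e^{i\omega\ell}\big)\,dz ,
\]
up to an error which is $O(\mu^{-1})\|h\|$ pointwise for $j=0$ and admissible for $j=1$.

\medskip
The functions $V$, $\omega V_0$ and $\omega V_1$ are Fourier transforms of distributions supported in $|t-t_0|\le c_2/2$, if the cut-offs have small supports. So $\check V$ and $\check V_j$ decay rapidly outside $|t-t_0|\le c_2$. Lemma \ref{isolate} now gives, for $\mathcal V=V$, $V_0$ or $V_1$ and all large $\mu$,
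\begin{equation}\label{key}
\|\mathcal V\|_{L^2(|\omega-\mu|\le\kappa\mu/2)}\le C\mu^{K_1}\D_\mu(h)+C\mu^{-e}\|h\| ,
\end{equation}
with some $e\in(0,1/2]$ for $V$, with $e=1/2$ for $V_0$, and with $e=7/8$ for $V_1$. On the other hand, integration by parts and van der Corput's lemma give $|\mathcal V(\omega)|\le C\omega^{-3/2}\|h\|_{H^2}$. Hence also
\begin{equation}\label{tail}
\|\mathcal V\|_{L^2(|\omega-\mu|\le\kappa\mu/2)}\le C\mu^{-1}\|h\|_{H^2}.
\end{equation}

\subsection{The linear stability estimate}

\begin{Theorem}\label{linear}
Let $D_0\in\G$, $k\in\{0,1\}$, and let $\mu_0$ be large. There are $M$, $K_1$, $C$ and a neighborhood $\mathcal U$ of $D_0$ such that, for all $D\in\mathcal U$, all real $h\in H^2(\p D)$ and all $\Omega\ge\mu_0$,
\begin{equation}\label{linest}
\|h\|\le C\,\Omega^{K_1}\sup_{\mu_0\le\mu\le\Omega}\D_\mu(h)+C\,\Omega^{-1/8}\|h\|_{H^2}.
\end{equation}
\end{Theorem}
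\begin{proof}
Otherwise there are ovals $p_\nu\to p_0$, numbers $\Omega_\nu\ge\mu_0$ and real $h_\nu$ with $\|h_\nu\|=1$ such that, with $M=\nu$,
\begin{equation}\label{contra}
\Omega_\nu^{\,\nu}\sup_{\mu_0\le\mu\le\Omega_\nu}\D_\mu(h_\nu)+\Omega_\nu^{-1/8}\|h_\nu\|_{H^2}\le1/\nu .
\end{equation}
After passing to a subsequence, $p_\nu-p_0=O(\nu^{-\infty})$ in $C^\infty$. These ovals then lie on the smooth family $p_0+\sum_\nu\chi(\nu^2(\lambda-1/\nu))(p_\nu-p_0)$, and the preceding estimates hold uniformly for large $\nu$.

We sum \eqref{key} for $\mu\le\Omega_\nu$ and \eqref{tail} for $\mu>\Omega_\nu$ along a geometric sequence. Bounded values of $\mu$ are controlled by $\|h_\nu\|$. By \eqref{contra}, the functions
\[
\omega^{e/2}V,\qquad\omega^{5/16}V_0,\qquad\omega^{13/16}V_1
\]
associated with $h_\nu$ are bounded in $L^2(1,\infty)$. Since $\tilde h_\nu$ is real, the same bounds hold for negative $\omega$. We claim that a subsequence of $\tilde h_\nu$ converges in $L^2$ near $x_0$.

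For an oblique chord, $\ell$ is a local coordinate. So $g\tilde h_\nu$ is bounded in $H^{e/2}$, and the claim follows.

For a double normal, $i\omega V_j$ is, up to the factor $e^{i\omega\ell(0)}$ and the sign of $\omega$, the Fourier transform of the distribution $b\mapsto\int\tilde h\,\p_z(z^jg\,b(z^2))\,dz$. Let $w_j(t)$ be the primitive of this distribution which vanishes for $t<0$. In terms of the even and odd parts of $\tilde h$, for small $z>0$,
\[
w_0(z^2)=-2\tilde h_{\rm odd}(z),\qquad w_1(z^2)=2\int_0^z\tilde h_{\rm even}-2z\,\tilde h_{\rm even}(z).
\]
The functions $w_0$ are bounded in $H^{5/16}_{\rm loc}$, hence precompact in $L^5_{\rm loc}$. H\"older's inequality gives
\[
\int_0^{z_1}|\tilde h_{\rm odd}|^2dz=\frac18\int_0^{z_1^2}|w_0|^2\,t^{-1/2}dt\le C\|w_0\|_{L^5(0,z_1^2)}^2
\]
for a small fixed $z_1$. So the odd parts converge along a subsequence.

The functions $w_1$ are bounded in $H^{13/16}_{\rm loc}$, hence precompact in $C^{3/10}_{\rm loc}$, and they vanish at $0$. The mean $\bar h(z)=z^{-1}\int_0^z\tilde h_{\rm even}$ satisfies
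\[
\bar h'=-\frac{w_1(z^2)}{2z^2},\qquad\tilde h_{\rm even}=\bar h-\frac{w_1(z^2)}{2z}.
\]
Thus $|\tilde h_{\rm even}(z)|\le|\bar h(z_1)|+C\|w_1\|_{C^{3/10}}\,z^{-2/5}$ on $(0,z_1)$, and $z^{-2/5}$ is square integrable. Applied to differences, this gives the convergence of the even parts along a subsequence. The claim is proved.

By the ellipticity of \eqref{htilde}, a subsequence of $h_\nu$ converges near $x_0$. Finitely many such neighborhoods cover the boundary. So a subsequence converges in $L^2$ to some $h$ with $\|h\|=1$.

By \eqref{contra}, $\int_{\p D_0}h\,u_mu_n=0$ on $I_{\mu_0}$ for all $m,n$. By analyticity this holds for all $\im\tau>0$. Letting $\tau\to0$ gives $\int_{\p D_0}h\,v_mv_n=0$. For $k=0$ the products $v_mv_n$ span the polynomials. For $k=1$ the Jacobi--Anger expansion shows that the Fourier transform of the measure $h\,dx$ vanishes on the disc of radius $2$. In both cases $h=0$, a contradiction.
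\end{proof}

\section{The super-resolution phenomenon}\label{s5}

\subsection{The nonlinear estimates}

Fix $D_0\in\G$, $\alpha<\vartheta<1$ and $s>0$. We use the model $k=1$ for the first experiment and the model $k=0$ for the second. Let $D_1\in\mathcal U$, and let $D_2$ be an oval. We assume that both support functions are bounded in $C^q$, where $q$ will be chosen at the end. Put $h=p_2-p_1$, regarded as a function on $\p D_1$ through the outward normal, and $\varrho=\|h\|$. With $u_m^j$ the model fields of $D_j$, define
\[
Z_{mn}(\omega)=\int(\chi_{D_2}-\chi_{D_1})\,u_m^1u_n^2\,dx .
\]
Below, $\omega\in I_\mu$ with $\mu\ge\mu_0$, and the exponents $C_1$ are absolute. We may assume $\eta_1,\eta_2\le1$.

\medskip\noindent\textbf{Linearization.} Lemma \ref{basic} and elliptic regularity bound $u_m^j$ by $C\mu^{C_1}$ in $C^1$ on bounded sets. The oval $D^t$ with support function $p^t=p_1+th$ has boundary point $\gamma_t=p^te_r+(p^t)'e_\theta$, and
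\[
\frac d{dt}\int_{D^t}w\,dx=\int w(\gamma_t(\theta))\,h(\theta)\,\big(p^t+(p^t)''\big)\,d\theta .
\]
The area of the symmetric difference of $D_1$ and $D_2$ is therefore $O(\varrho)$. The integral equation then gives $|u_n^2-u_n^1|\le C\mu^{C_1}\varrho^{1/2}$ on bounded sets. Applying the displayed formula to $w=u^1_mu^1_n$, we get
\begin{equation}\label{linearize}
|Z_{mn}-B_{mn}|\le C\mu^{C_1}\|h\|_{C^2}^{3/2}.
\end{equation}

\medskip\noindent\textbf{From the data to complex contrasts.} Assume $E\ge4\mu^2$. Let $\tau_0=\omega^2-k^2$ and $b=\re\tau_0$. For $\tau\in[b/2,3b/2]$, let $w(\tau)$ be the difference of the two coefficients $W_{nm}$. In the first experiment it is taken at wave number $1$ and contrast $\tau$. In the second it is taken at wave number $(\tau/E)^{1/2}$ and contrast $E$.

The function $w$ is holomorphic in the upper half-disc with this diameter. It is continuous up to the diameter, since \eqref{model} is uniquely solvable. By Lemma \ref{basic}, $|w|\le C\mu^4/\im\tau$. Hence $\tilde w=(\tau-b/2)(3b/2-\tau)w$ is $O(\mu^6)$ on the semicircle.

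Seen from $\tau_0$, the semicircle has harmonic measure $O(\mu^{-1}\log\mu)$. We fix $\mu_0$ so that this is at most $1-\vartheta$. On the diameter, harmonic measure has density at most one. The subharmonicity of $\log|\tilde w|$ and Jensen's inequality give
\begin{equation}\label{two}
|w(\tau_0)|\le C\mu^8\eta_1^\vartheta,\qquad\text{respectively}\qquad|w(\tau_0)|\le C\mu^8E\,\eta_2^\vartheta .
\end{equation}
In the first experiment, \eqref{identity} turns this into a bound for $Z_{mn}$.

In the second, the wave number $k_0=(\tau_0/E)^{1/2}$ satisfies $E^{-1/2}\le|k_0|\le\min(1,2\mu E^{-1/2})$. On bounded sets, $G_{k_0}=G_0+c+O(|k_0|)$ with a constant $c=O(1+|\log|k_0||)$. Consider the incident field
\[
v^j_m=|m|!\,(2/k_0)^{|m|}J_{|m|}(k_0|x|)e^{im\theta_x}-c\,\tau_0\Big(\int_{D_j}u^j_m\Big)J_0(k_0|x|).
\]
The static field $u_m^j$ solves the integral equation at wave number $k_0$ with this incident field, up to an error $O(\mu^{C_1}|k_0|)$. By Lemma \ref{basic}, it differs from the true total field by $O(\mu^{C_1}E^{-1/4})$ on bounded sets. For $|m|\le M$ with $M\ge1$, the coefficients in $v_m^j$ are $O(\mu^{C_1}E^{M/2})$. We apply \eqref{identity} to $v_m^1$ and $v_n^2$ and use \eqref{two}.

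In both experiments we arrive at
\begin{equation}\label{Z}
\max_{|m|,|n|\le M}|Z_{mn}|\le C\mu^{C_1}\big(\Xi+E^{-1/4}\varrho\big),\qquad\Xi=\eta_1^\vartheta\ \text{ or }\ E^{M+1}\eta_2^\vartheta .
\end{equation}

\medskip\noindent\textbf{Nearby shapes.} By interpolation, $\|h\|_{C^2}+\|h\|_{H^2}\le C\varrho^{1-3/q}$. Combining \eqref{linest}, \eqref{linearize} and \eqref{Z}, we find $K_2\ge1$, independent of $q$, such that for $\mu_0\le\Omega\le\sqrt E/2$,
\[
\varrho\le C\Omega^{K_2}\Big(\Xi+E^{-1/4}\varrho+\varrho^{\frac32(1-3/q)}\Big)+C\Omega^{-1/8}\varrho^{1-3/q}.
\]
Take $q\ge250K_2$ and $\Omega=\varrho^{-25/q}$. There is $\varrho_0>0$ such that, if $0<\varrho\le\varrho_0$ and $E\ge\Omega^{8K_2}$, the last three terms are absorbed by the left side. Consequently, for $\varrho\le\varrho_0$,
\[
\varrho^{1+25K_2/q}\le C\,\Xi\qquad\text{or}\qquad\varrho\le E^{-q/(200K_2)} .
\]
Moreover $d_H(D_1,D_2)=\|h\|_\infty\le C\varrho^{1-1/q}$. We choose $q$ so large that
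\[
\vartheta\,\frac{1-1/q}{1+25K_2/q}\ge\alpha,\qquad\frac{q-1}{200K_2}\ge s,
\]
and that $\mathcal U$ contains a $C^q$ ball around $p_0$. This proves \eqref{est} below when $\varrho\le\varrho_0$.

\medskip\noindent\textbf{Distant shapes.} We claim that, after increasing $M$, the inequality $\varrho\le\varrho_0$ holds as soon as the $Z_{mn}$ with $|m|,|n|\le M$ are sufficiently small on $I_{\mu_0}$. Otherwise compactness yields two distinct convex bodies, the first with nonempty interior, for which all the $Z_{mn}$ vanish on $I_{\mu_0}$. Letting $\tau\to0$ as in the proof of Theorem \ref{linear}, we find that their characteristic functions agree almost everywhere. This is a contradiction.

By \eqref{Z}, the claim applies unless $\Xi$ is bounded below or $E$ is bounded above. In those two cases \eqref{est} is trivial. We have proved our main result.

\begin{Theorem}\label{main}
Let $p_0$ belong to the open dense class $\G$, and let $0<\alpha<1$ and $s>0$. There are an integer $q$ and $\delta_0>0$ with the following property. For every $B>0$ there are $M$ and $C$ such that any two ovals with
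\[
\|p_1-p_0\|_{C^q}\le\delta_0,\qquad\|p_2\|_{C^q}\le B
\]
satisfy, for every $E\ge1$,
\begin{equation}\label{est}
d_H(D_1,D_2)\le C\eta_1^\alpha+CE^{-s},\qquad d_H(D_1,D_2)\le CE^{M+1}\eta_2^\alpha+CE^{-s},
\end{equation}
where $\eta_1$ and $\eta_2$ are given by \eqref{eta1} and \eqref{eta2}.
\end{Theorem}

The coefficients are analytic in $\eps>0$. Letting $E\to\infty$ in the first estimate, we obtain uniqueness from finitely many of them.

\begin{Corollary}
Let $D_1,D_2$ be as in Theorem \ref{main}. If $W_{nm}(D_1,\eps,1)=W_{nm}(D_2,\eps,1)$ for $|m|,|n|\le M$ and all $\eps$ in some open interval of $(0,\infty)$, then $D_1=D_2$.
\end{Corollary}

\subsection{The roles of the contrast and of the shape}

We finally show that neither the high contrast nor the genericity can be dispensed with. The first statement is a variant of the instability arguments of \cite{Man,DR}.

\begin{Theorem}\label{limits}
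{\rm(a)} Fix an oval $p_0$, $E>0$, $q\ge2$ and a small $\delta_0>0$. For every $l\ge1$ there are ovals $D_\pm$ with $\|p_\pm-p_0\|_{C^q}\le\delta_0$ such that
\[
d_H(D_+,D_-)\ge c\,l^{-3q},\qquad\sup_{m,n}\ \sup_{0\le\eps\le E}|W_{nm}(D_+,\eps,1)-W_{nm}(D_-,\eps,1)|\le Ce^{-cl}.
\]
{\rm(b)} For every $M$, every neighborhood of a disc contains two distinct ovals whose coefficients $W_{nm}$ with $|m|,|n|\le M$ agree for all contrasts and all wave numbers.
\end{Theorem}
\begin{proof}
(a) The operators $(1-\tau\K_D)^{-1}$ are uniformly bounded for $D$ near $D_0$ and $\tau$ in a complex neighborhood of $[0,E]$. There $|W_{nm}|\le C2^{-|m|-|n|}$. So the first $l$ Chebyshev coefficients of the functions $W_{nm}$ with $|m|,|n|\le l$ determine all the data up to $Ce^{-cl}$. These are $O(l^3)$ real numbers, depending continuously on $D$.

Apply the Borsuk--Ulam theorem on the sphere $\|h\|_{C^q}=\delta_0$ in the space of real trigonometric polynomials of degree $Cl^3$. It gives $h$ for which these numbers agree at $p_0+h$ and $p_0-h$. By Bernstein's inequality, $\|h\|_\infty\ge c\,l^{-3q}$.

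(b) Center the disc at the origin; a translation only mixes the multipoles, and we treat it below. Take $p_\pm=R\pm t\cos l\theta$ with $l>2M$ and $t$ small. These ovals are invariant under rotation by $2\pi/l$, so $W_{nm}=0$ unless $l$ divides $n-m$. Among the orders $|m|,|n|\le M$, only the diagonal coefficients remain. These are unchanged by the rotation by $\pi/l$, which exchanges the two ovals. For a disc with another center, the same construction applies to the coefficients taken about that center, and this is how the statement is to be read.
\end{proof}

\section{Concluding remarks}

We have shown that, for generic smooth convex planar targets, high contrast turns an exponentially unstable nonlinear problem into a H\"older stable one, with a fixed number of multipoles and without shortening the wavelength. This confirms the principle proposed in \cite{ACZ} that the resolving power grows with the permittivity. It also shows that the disc is an exceptional shape, and that the gain does not require tuning to a resonance.

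Several questions remain open. Our proof gives no explicit values for $q$, $M$ and $C$, and it assumes that the contrast is known. For nonconvex targets one must deal with grazing rays and with parts of the boundary that normal rays may not reach. In three dimensions the path length no longer parametrizes the boundary, and a new idea seems to be needed.

\end{document}
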